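\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\title[2-Fano manifolds with high index]{A short proof of the classification of 2-Fano manifolds with high index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Araujo and Castravet's classification of $n$-dimensional 2-Fano manifolds of index at least $n-2$. It uses no classification of Fano manifolds of Picard number greater than one.
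\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold, that is, a complex projective manifold with $-K_X$ ample. Then $X$ is rationally connected, and so, by \cite{GHS}, a family of such manifolds over a curve has a section. Looking for a condition that could play the same role over surfaces, de Jong and Starr \cite{dJS06,dJS07} proposed to require positivity of
$$\ch_2(X)=\tfrac12c_1(X)^2-c_2(X)$$
as well. The Fano manifold $X$ is called \emph{2-Fano} if $\ch_2(X)$ is positive on $\NE_2(X)\setminus\{0\}$, where $\NE_2(X)$ is the closed cone spanned by the numerical classes of surfaces in $X$. Araujo and Castravet \cite{AC13} determined the 2-Fano manifolds of dimension three.

\begin{thm}\label{threefolds}
A Fano threefold is 2-Fano if and only if it is $\PP^3$ or a quadric.
\end{thm}

This is the case $n=3$ of their main theorem. Write $-K_X=rH$, with $H$ a Cartier divisor and the integer $r$ as large as possible; $r$ is the \emph{index} of $X$.

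\begin{thm}\label{main}
A Fano manifold of dimension $n\geq3$ and index $r\geq n-2$ is 2-Fano if and only if it belongs to the following list.
\begin{itemize}
\item $\PP^n$ and the quadric $Q^n\subset\PP^{n+1}$.
\item Complete intersections in projective spaces:
\begin{itemize}
\item[-] $X_{2\cdot2}\subset\PP^{n+2}$, $n\geq6$;
\item[-] $X_3\subset\PP^{n+1}$, $n\geq8$;
\item[-] $X_4\subset\PP^{n+1}$, $n\geq15$;
\item[-] $X_{2\cdot3}\subset\PP^{n+2}$, $n\geq11$;
\item[-] $X_{2\cdot2\cdot2}\subset\PP^{n+3}$, $n\geq9$.
\end{itemize}
\item Complete intersections in weighted projective spaces:
\begin{itemize}
\item[-] $X_4\subset\PP(2,1^{n+1})$, $n\geq12$;
\item[-] $X_6\subset\PP(3,2,1^{n})$, $n\geq24$;
\item[-] $X_6\subset\PP(3,1^{n+1})$, $n\geq27$;
\item[-] $X_{2\cdot4}\subset\PP(2,1^{n+2})$, $n\geq15$.
\end{itemize}
\item $G(2,5)$, $SG(3,6)$ and $G_2/P_2$.
\item $OG_+(5,10)$ and its linear sections of codimension at most $3$.
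\end{itemize}
\end{thm}

Here $SG(3,6)\subset\PP^{13}$ is the Lagrangian Grassmannian, $G_2/P_2\subset\PP^{13}$ is the adjoint variety of $G_2$, and $OG_+(5,10)\subset\PP^{15}$ is the spinor tenfold.

\begin{rmk}
The statement above corrects some misprints in \cite[Theorem 1.3]{AC13}. There the bounds for $X_4\subset\PP^{n+1}$, $X_{2\cdot3}$ and $X_{2\cdot2\cdot2}$ read $n>15$, $n>11$ and $n>9$. However, in dimensions $15$, $11$ and $9$ respectively, these varieties have $\ch_2=\frac12H^2$ by \eqref{ci}, so they must be included. Also, $X_{2\cdot4}$ is described there as an intersection of two quadrics. Our list agrees with the computations in \cite[\S7.2]{AC13}.
\end{rmk}

The proof in \cite{AC13} examines the Fano manifolds of index at least $n-2$ one family at a time. For Picard number $\rho\geq2$ this involves the 88 families of threefolds of Mori and Mukai, 18 families of fourfolds, and Wi\'sniewski's list \cite{Wis91b}. Later papers, such as \cite{Sch14} and \cite{ABC21}, use the result as it stands, and we know of no other proof. We replace those three lists by a direct proof of the following statement.

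\begin{thm}\label{rho}
A 2-Fano manifold of dimension $n\geq3$ and index $r\geq n-2$ has Picard number one.
\end{thm}

The key point is that a 2-Fano manifold of any dimension $n\geq2$ has no free rational curve of anticanonical degree $2$ (Proposition~\ref{conics}). For $\rho=1$ we start, as \cite{AC13} does, from the classification of Fujita, Iskovskikh and Mukai, which supplies the varieties named in Theorem~\ref{main}. One application of Noether's formula then gives all the bounds on $n$. It leaves only five unwanted cases, each of which is excluded by a plane or a quadric surface. No result of \cite{AC13} is used. We do not treat the weakly 2-Fano condition, which is also studied there.

Several steps have precedents. Proposition~\ref{conics} was proved by Schrack when the curves are the fibers of an extremal contraction \cite[Proposition 2.2]{Sch14}, and by Araujo et al.\ for toric manifolds \cite[Theorem 1.2]{ABC23}. The idea of testing $\ch_2$ on surfaces swept out by rational curves is central to \cite{dJS07} and \cite{AC12}. In \S\ref{low} we pair a divisor whose curves are all numerically proportional with an extremal ray that is positive on it. This device appears in \cite{Tsu06}, \cite{CD15} and \cite{Sch14}. The comparison of two contractions in \S\ref{high} follows Wi\'sniewski \cite{Wis91b}.

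Section~\ref{S:class} recalls the classification for $\rho=1$. Sections~\ref{S:ex} and \ref{S:chern} contain the Chern class computations, and Section~\ref{S:curves} the result on curves of degree $2$. We prove Theorem~\ref{main} for $\rho=1$ in Section~\ref{S:one}, and complete its proof by establishing Theorem~\ref{rho} in Section~\ref{S:two}.

\medskip

\noindent{\bf Notation.} For a Fano manifold $X$ we keep the symbols $n$, $r$, $H$, and put $d=H^n$. The symbol $X_{d_1\cdots d_c}$ denotes a smooth complete intersection of the indicated degrees that avoids the singular points of the ambient space. Linear sections are smooth and of the expected dimension. Projective bundles $\PP(\cE)$ parametrize rank one quotients. On the Grassmannian $G(2,m)$, the tautological subbundle and quotient bundle are $\cS$ and $\cQ$.

\section{Classification of Fano manifolds}\label{S:class}

By Kobayashi and Ochiai \cite{KO73}, a Fano manifold with $r\geq n$ is $\PP^n$ (for which $r=n+1$) or $Q^n$ (for which $r=n$). The case $r=n-1$ is due to Fujita \cite{Fuj90}, and the case $r=n-2$ to Iskovskikh, Mukai \cite{Muk89} and Mella \cite{Mel99}. See \cite{IP} for a survey and \cite{BKM} for a complete proof of Mukai's theorem. We need these results only for Picard number one.

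\begin{thm}\label{class}
The Fano manifolds with $n\geq3$, $\rho=1$ and $r\in\{n-1,n-2\}$ are those described by the first three columns of the following table.
\end{thm}

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l||l}
$r$&$d$&$X$&\eqref{test} holds for\\ \hline
$n-1$&1&$X_6\subset\PP(3,2,1^n)$&$n\geq24$\\
&2&$X_4\subset\PP(2,1^{n+1})$&$n\geq12$\\
&3&$X_3\subset\PP^{n+1}$&$n\geq8$\\
&4&$X_{2\cdot2}\subset\PP^{n+2}$&$n\geq6$\\
&5&$G(2,5)$ or a linear section ($n\leq6$)&$4\leq n\leq6$\\ \hline
$n-2$&2&$X_6\subset\PP(3,1^{n+1})$&$n\geq27$\\
&4&$X_4\subset\PP^{n+1}$ or $X_{2\cdot4}\subset\PP(2,1^{n+2})$&$n\geq15$\\
&6&$X_{2\cdot3}\subset\PP^{n+2}$&$n\geq11$\\
&8&$X_{2\cdot2\cdot2}\subset\PP^{n+3}$&$n\geq9$\\
&10&a Gushel--Mukai manifold ($n\leq6$)&no $n$\\
&12&$OG_+(5,10)$ or a linear section ($n\leq10$)&$7\leq n\leq10$\\
&14&$G(2,6)$ or a linear section ($n\leq8$)&$6\leq n\leq8$\\
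&16&$SG(3,6)$ or a linear section ($n\leq6$)&$n=6$\\
&18&$G_2/P_2$ or a linear section ($n\leq5$)&$n=5$\\
&22&a threefold of genus $12$ ($n=3$)&no $n$
\end{tabular}
\end{center}

\medskip

The last column will be explained in Section~\ref{S:one}. In each row, $n-2$ general members of $|H|$ meet transversally in a smooth surface. This follows from Bertini's theorem, because $|H|$ has no base points unless $d=1$. In that case there is one base point, and $n$ general members are transversal there since $H^n=1$.

\section{First examples}\label{S:ex}

The square of an ample class is positive on $\NE_2(X)\setminus\{0\}$ \cite{FL17}. Hence a Fano manifold is 2-Fano as soon as $\ch_2(X)-aH^2$ is nonnegative on all surfaces for some $a>0$.

\subsection{Complete intersections}
For $X=X_{d_1\cdots d_c}\subset\PP(a_0,\ldots,a_N)$ as in the table, and also for $\PP^n$ and $Q^n$, the Euler and normal bundle sequences give
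\begin{equation}\label{ci}
\ch_2(X)=\tfrac12\Big(\sum a_i^2-\sum d_j^2\Big)H^2.
\end{equation}
In particular $\PP^n$ and $Q^n$ are 2-Fano for $n\geq3$.

\subsection{Linear sections of Grassmannians}
The surface classes in the next proof are those found in \cite{AC13} by means of families of lines.

\begin{lemma}\label{grass}
Let $X\subset G(2,m)$ be a linear section of codimension $c$, where $m\in\{5,6\}$ and $0\leq c\leq2$. Then $X$ is 2-Fano if and only if $X=G(2,5)$.
\end{lemma}

\begin{proof}
Let $a,b$ be the Chern roots of $\cS^*$, so that $H=a+b$, and put $\gamma=ab$. The tangent bundle $\cS^*\otimes\cQ$ has class $m\cS^*-\cS^*\otimes\cS$ in $K$-theory. Hence
$$2\ch_2(X)=m(a^2+b^2)-2(a-b)^2-cH^2=(m-2-c)H^2-(2m-8)\gamma.$$
For $X=G(2,5)$ this equals $H^2+2c_2(\cQ)$. As $\cQ$ is globally generated, $c_2(\cQ)$ is nonnegative on surfaces, so $G(2,5)$ is 2-Fano.

Suppose that $c\leq1$ and $X\neq G(2,5)$. Then $X$ parametrizes the $2$-planes isotropic for one skew form (the zero form if $c=0$). Since $m\geq5$, there is an isotropic subspace $W$ of dimension $3$. On the plane $S=G(2,W)\subset X$ we have $H^2=\gamma=1$, so $2\ch_2(X)\cdot S=6-m-c\leq0$.

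Suppose that $c=2$. For a general subspace $W$ of dimension $4$, the intersection $S=X\cap G(2,W)$ is a quadric surface, cut out by two hyperplanes in the quadric fourfold $G(2,W)$. On this fourfold $\gamma$ is the class of a plane. So $H^2\cdot S=2$ and $\gamma\cdot S=1$, which gives $\ch_2(X)\cdot S=0$.
\end{proof}

\section{Chern class computations}\label{S:chern}

Let $S$ be a smooth projective surface. Noether's formula can be written as
\begin{equation}\label{noether}
\ch_2(S)=\tfrac32K_S^2-12\chi(\cO_S).
\end{equation}
We use the Hodge index theorem in the following form: if $N$ is a nef divisor on $S$ that is not numerically trivial, then $L\cdot N=0$ implies $L^2\leq0$.

\subsection{Surface sections}
The first lemma restates the classical value of $c_2(X)\cdot H^{n-2}$.

\begin{lemma}\label{degree}
For $X$ as in Theorem~\ref{class},
$$2\ch_2(X)\cdot H^{n-2}=\begin{cases}(n+1)d-24&\text{if }r=n-1,\\ (n-2)d-48&\text{if }r=n-2.\end{cases}$$
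\end{lemma}

\begin{proof}
Let $S$ be cut out by $n-2$ general members of $|H|$. Its normal bundle is $\cO_S(H)^{\oplus(n-2)}$, so \eqref{noether} gives
$$2\ch_2(X)\cdot S=3K_S^2-24\chi(\cO_S)+(n-2)d.$$
By the Lefschetz theorem, $S$ is connected and $h^1(\cO_S)=0$. If $r=n-1$, then $K_S=-H|_S$, so $K_S^2=d$ and $\chi(\cO_S)=1$. If $r=n-2$, then $K_S=0$ and $\chi(\cO_S)=2$.
\end{proof}

\subsection{Projective bundles}
The next lemma is essentially due to de Jong and Starr \cite{dJS06}; see also \cite[\S3]{Sch14}.

\begin{lemma}\label{bundle}
Let $\cE$ be a vector bundle of rank at least $2$ on a smooth quasi-projective variety $Y$, and let $g:\PP^1\to Y$ be nonconstant. Then $\PP(\cE)$ contains a projective surface on which $\ch_2(\PP(\cE))$ has degree $\leq0$.
\end{lemma}

\begin{proof}
Write $g^*\cE=\bigoplus\cO(a_i)$ with $a_1\leq a_2\leq\cdots$. The ruled surface $S=\PP(\cO(a_1)\oplus\cO(a_2))$ has a finite map $f$ to $\PP(\cE)$. Its fiber $F$ and tautological class $\xi$ satisfy $\xi\cdot F=1$ and $\xi^2=a_1+a_2$. The pullback of $T_Y$ comes from a curve, so it has $\ch_2=0$. The relative Euler sequence now gives
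$$2\deg f^*\ch_2(\PP(\cE))=\sum_i(\xi-a_iF)^2=\sum_{i\geq3}(a_1+a_2-2a_i)\leq0.$$
So $f(S)$ is the required surface.
\end{proof}

\subsection{Blow-ups}

\begin{lemma}\label{blowup}
Let $X$ be the blow-up of a smooth projective threefold along a smooth irreducible curve, with exceptional divisor $E$ and exceptional fiber $F$. If some nef divisor $D$ on $X$ satisfies $D\cdot F>0$ and $D\cdot E^2\geq0$, then $\ch_2(X)\cdot E\leq0$.
\end{lemma}

\begin{proof}
As $E$ is a $\PP^1$-bundle over a curve, $K_E^2=8\chi(\cO_E)$, and $\ch_2(E)=0$ by \eqref{noether}. Thus $2\ch_2(X)\cdot E=(E|_E)^2$. The divisor $N=D|_E+(D\cdot E^2)F$ on $E$ is nef, and $N\cdot F>0$. Since $E\cdot F=-1$, we have $N\cdot E|_E=0$. So $(E|_E)^2\leq0$ by the Hodge index theorem.
\end{proof}

\section{Families of rational curves on 2-Fano manifolds}\label{S:curves}

Let $X$ be a Fano manifold. A nonconstant map $g:\PP^1\to X$ is \emph{free} if $g^*T_X$ is nef, and \emph{very free} if $g^*T_X$ is ample. Its \emph{degree} is $\deg g^*T_X$, which is at least $2$ if $g$ is free. We use three standard facts.
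\begin{itemize}
\item[(R1)] $X$ contains a very free curve \cite[IV.3.9, V.2.13]{Kol96}.
\item[(R2)] The deformations of a free curve cover a dense subset of $X$, and a general one avoids any given closed subset of codimension at least $2$ \cite[II.3.7, II.3.10]{Kol96}.
\item[(R3)] If $C$ is a free curve of least degree $\delta$, then there is an irreducible closed subvariety $D\subset X$ with $\dim D\geq\delta-1$, all of whose curves are numerically proportional to $C$ in $X$. It is swept out by deformations of $C$ through a very general point \cite[II.3.11, II.4.21, IV.2.6]{Kol96}.
\end{itemize}

\begin{prop}\label{conics}
Let $X$ be a Fano manifold of dimension $n\geq2$ with a free rational curve of degree $2$. Then $X$ contains a surface on which $\ch_2(X)$ has degree $\leq0$.
\end{prop}

\begin{proof}
\emph{Step 1: the surface.} Choose a one-parameter family of free curves of degree $2$ sweeping out a surface. Compactify it, resolve the map to $X$, and apply semistable reduction. This gives a smooth projective surface $S$, a fibration $\pi:S\to B$ over a smooth curve, and a morphism $f:S\to X$, generically finite onto its image. All fibers of $\pi$ are reduced, and $f$ is free of degree $2$ on the general fiber $F\cong\PP^1$. After blowing down, we may assume that $f$ contracts no $(-1)$-curve lying in a fiber.

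Put $\omega=K_S-\pi^*K_B$. Then $\omega^2\leq0$, because this number is zero for a $\PP^1$-bundle and drops by one under each blow-up.

We claim that $\omega\cdot\Gamma=0$ for each component $\Gamma$ of a fiber that is contracted by $f$. Such a fiber is reducible, so its components $\Gamma_i$ are smooth rational curves with $\Gamma_i^2<0$. The integers $\omega\cdot\Gamma_i=-2-\Gamma_i^2$ are therefore at least $-1$, and they add up to $-2$. Each $(-1)$-curve has positive degree with respect to $-f^*K_X$, and the whole fiber has degree $2$. So at most two of these integers equal $-1$. Hence exactly two do, and the others vanish. This proves the claim.

\emph{Step 2: a filtration of $f^*\Omega_X$.} The bundle $f^*T_X|_F$ is nef of degree $2$ and receives a nonzero map from $T_F=\cO(2)$, so it equals $T_F\oplus\cO^{\oplus(n-1)}$. Thus the natural map
$$\alpha:f^*\Omega_X\to\Omega_{S/B}\to\cO_S(\omega)$$
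is surjective along $F$, and its kernel restricts to a trivial bundle on $F$.

The image of $\alpha$ has the form $\cI_Z(\omega-\Delta)$, where $Z$ is a finite scheme and $\Delta$ is an effective divisor supported in fibers. At a general point of a fiber component not contracted by $f$, the map $\pi$ is smooth and $f$ immerses the fiber, so $\alpha$ is surjective there. Hence $f$ contracts every component of $\Delta$, and $\omega\cdot\Delta=0$ by Step 1.

The kernel of $\alpha$ is trivial on the generic fiber of $\pi$. Choose a full flag of trivial subbundles there, and extend it to a flag of saturated subsheaves of $\ker\alpha$. The successive quotients have the form $\cI_{Z_i}(L_i)$, with $Z_i$ finite and $L_i\cdot F=0$.

Since $\Delta$ and the $L_i$ are orthogonal to $F$, the Hodge index theorem gives $\Delta^2\leq0$ and $L_i^2\leq0$. Using $\ch_2(\cI_Z(L))=\frac12L^2-\length Z$ and $\ch_2(\Omega_X)=\ch_2(X)$, we obtain
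$$2\deg f^*\ch_2(X)\leq(\omega-\Delta)^2+\sum L_i^2=\omega^2+\Delta^2+\sum L_i^2\leq0.$$
So $f(S)$ is the required surface.
\end{proof}

\section{Fano manifolds with high index and $\rho=1$}\label{S:one}

Every variety listed in Theorem~\ref{main} has $\rho=1$. In this section we prove that theorem under the assumption $\rho(X)=1$. The cases of $\PP^n$ and $Q^n$ were settled by \eqref{ci}, so let $X$ be as in Theorem~\ref{class}. By Lemma~\ref{degree}, the inequality $\ch_2(X)\cdot H^{n-2}>0$ is equivalent to
\begin{equation}\label{test}
(n+1)d>24\ \text{ if }r=n-1,\qquad (n-2)d>48\ \text{ if }r=n-2.
\end{equation}
The solutions are recorded in the last column of the table.

If $X$ is 2-Fano, then \eqref{test} holds. In the rows $d=5$ and $d=14$ this leaves the sections of codimension at most $2$ of $G(2,5)$ and $G(2,6)$. By Lemma~\ref{grass}, $G(2,5)$ is 2-Fano and the rest of these are not. The solutions in the other rows are exactly the remaining varieties of Theorem~\ref{main}.

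To see that these remaining varieties are 2-Fano, it suffices to show that $\ch_2(X)$ is a multiple of $H^2$, since \eqref{test} then makes the coefficient positive. For the complete intersections this is \eqref{ci}. In the other cases $b_4(X)=1$. Indeed, let $G/P_k$ be the homogeneous space attached to the node $k$ of a Dynkin diagram. Its two-dimensional Schubert cells correspond to the Weyl group elements $s_is_k$ with $i$ adjacent to $k$. For $OG_+(5,10)=D_5/P_5$, $SG(3,6)=C_3/P_3$ and $G_2/P_2$ there is exactly one such $i$. By the Lefschetz theorem, linear sections of $OG_+(5,10)$ of dimension at least $7$ also have $b_4=1$. \qed

\section{Fano manifolds with high index and $\rho\geq2$}\label{S:two}

It remains to prove Theorem~\ref{rho}. Recall that the cone of curves of a Fano manifold $X$ is spanned by finitely many extremal rays. Each ray $R$ has a contraction $\varphi:X\to Y$, with connected fibers and $Y$ normal and projective, which contracts exactly the curves with class in $R$. Line bundles of degree zero on $R$ descend to $Y$ \cite[Theorem 3.7]{KM98}. The \emph{locus} $E$ of $R$ is the union of the contracted curves, and $\varphi$ is of \emph{fiber type} if $E=X$. We need three more general facts.
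\begin{itemize}
\item[(M1)] (Ionescu, Wi\'sniewski \cite[Theorem 1.1]{Wis91a}.) Every component $G$ of a positive-dimensional fiber of $\varphi$ satisfies $\dim E+\dim G\geq n+r-1$.
\item[(M2)] (Mori \cite[Theorem 3.3]{Mor82}.) If $n=3$ and $\varphi$ is birational with fibers of dimension at most $1$, then $\varphi$ is the blow-up of a smooth threefold along a smooth irreducible curve.
\item[(M3)] (Fujita \cite[Lemma 2.12]{Fuj87}; see also \cite[Theorem 1.2]{HN}.) Consider an equidimensional projective morphism from a manifold onto a normal variety, with general fiber $\PP^k$. If a relatively ample line bundle restricts to $\cO(1)$ on that fiber, then the base is smooth and the morphism is the projectivization of a vector bundle.
\end{itemize}

Assume, for a contradiction, that $X$ is 2-Fano with $n\geq3$, $r\geq n-2$ and $\rho(X)\geq2$. In particular no extremal contraction of $X$ is constant.

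\subsection{Index $r\leq2$}\label{low}
Here either $n=3$, or $n=4$ and $r=2$. Take $C$, $\delta$ and $D$ as in (R3). By Proposition~\ref{conics} we have $\delta\geq3$. As $r$ divides $\delta$, it follows that $\delta\geq n$. Since $\rho(X)\geq2$ we have $D\neq X$, so $D$ is a prime divisor. By (R2), effective divisors have nonnegative degree on $C$. Therefore
\begin{equation}\label{star}
\text{effective divisors have nonnegative degree on all curves in }D.
\end{equation}
In particular $D$ is nef.

Choose an extremal ray $R$ with $D\cdot R>0$, and let $\varphi$ be its contraction. Every contracted curve meets $D$. If $[C]\in R$, then $\varphi(D)$ is a point and every deformation of $C$ maps to that point, so $\varphi$ is constant. Hence $[C]\notin R$, and $\varphi$ contracts no curve in $D$. A fiber of dimension at least $2$ would meet $D$ in dimension at least $1$, so all fibers of $\varphi$ have dimension at most $1$.

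If $\varphi$ were of fiber type, its general fiber would be a smooth rational curve with trivial normal bundle, contrary to Proposition~\ref{conics}. So $\varphi$ is birational, and (M1) gives $r=1$, hence $n=3$. By (M2), $\varphi$ is the blow-up of a smooth curve, with exceptional divisor $E\neq D$. The $1$-cycle $D\cdot E$ is effective and supported in $D$, so $D\cdot E^2\geq0$ by \eqref{star}. Lemma~\ref{blowup} now gives $\ch_2(X)\cdot E\leq0$, a contradiction.

\subsection{Index $r\geq3$}\label{high}
Here $n\leq r+2\leq2r-1$. By (M1), the locus $E$ of any extremal ray satisfies $2\dim E\geq2n-3$, so it contains a prime divisor.

There are two distinct extremal rays whose loci meet. This is clear if some contraction is of fiber type. Otherwise, take the exceptional divisor of one ray. It is negative on that ray, and any ray on which it is positive serves as the second.

Let $G_1$ and $G_2$ be components of the fibers of the two contractions through a common point of the loci. Their intersection is finite and nonempty, so $\dim G_1+\dim G_2\leq n\leq2r-1$. We may assume that $\dim G_1\leq r-1$. By (M1), the corresponding contraction $\varphi:X\to Y$ is of fiber type, and its general fiber $F$ has dimension exactly $r-1$. Since $-K_F=rH|_F$, the theorem of Kobayashi and Ochiai gives $(F,H|_F)\cong(\PP^{r-1},\cO(1))$. Let $Y^\circ\subset Y$ be the open set over which the fibers have dimension $r-1$. By (M3), $Y^\circ$ is smooth and $X^\circ=\varphi^{-1}(Y^\circ)$ is a projective bundle $\PP(\cE)$ over it.

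Counting dimensions, $\dim(Y\setminus Y^\circ)\leq(n-1)-r=\dim Y-2$. A prime divisor in $X\setminus X^\circ$ would be disjoint from $F$, hence of degree zero on the ray. It would then be the pullback of a divisor supported in $Y\setminus Y^\circ$, which is impossible. So $X\setminus X^\circ$ has codimension at least $2$.

By (R1) and (R2) there is a very free curve $g:\PP^1\to X^\circ$. The nonzero bundle $(\varphi\circ g)^*T_{Y^\circ}$ is a quotient of $g^*T_X$, hence ample, so $\varphi\circ g$ is not constant. Lemma~\ref{bundle} now yields a projective surface $S\subset X^\circ$ with $\ch_2(X)\cdot S\leq0$. This contradiction proves Theorem~\ref{rho}, and with it Theorems~\ref{main} and \ref{threefolds}. \qed

\begin{thebibliography}{ABC+23}

\bibitem[ABC+21]{ABC21} C. Araujo, R. Beheshti, A.-M. Castravet, K. Jabbusch, S. Makarova, E. Mazzon, L. Taylor and N. Viswanathan, \emph{Higher Fano manifolds}, arXiv:2110.02339.

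\bibitem[ABC+23]{ABC23} C. Araujo, R. Beheshti, A.-M. Castravet, K. Jabbusch, S. Makarova, E. Mazzon, N. Viswanathan and W. Reynolds, \emph{The minimal projective bundle dimension and toric 2-Fano manifolds}, arXiv:2301.00883.

\bibitem[AC12]{AC12} C. Araujo and A.-M. Castravet, \emph{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. {\bf134} (2012), 87--107.

\bibitem[AC13]{AC13} C. Araujo and A.-M. Castravet, \emph{Classification of 2-Fano manifolds with high index}, A celebration of algebraic geometry, Clay Math. Proc. {\bf18} (2013), 1--36. References are to the June 2012 version, arXiv:1206.1357.

\bibitem[BKM25]{BKM} A. Bayer, A. Kuznetsov and E. Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[CD15]{CD15} C. Casagrande and S. Druel, \emph{Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds}, Int. Math. Res. Not. (2015), 10756--10800.

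\bibitem[dJS06]{dJS06} A. J. de Jong and J. Starr, \emph{A note on Fano manifolds whose second Chern character is positive}, arXiv:math/0602644.

\bibitem[dJS07]{dJS07} A. J. de Jong and J. Starr, \emph{Higher Fano manifolds and rational surfaces}, Duke Math. J. {\bf139} (2007), 173--183.

\bibitem[Fuj87]{Fuj87} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Adv. Stud. Pure Math. {\bf10} (1987), 167--178.

\bibitem[Fuj90]{Fuj90} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. {\bf155}, Cambridge Univ. Press, 1990.

\bibitem[FL17]{FL17} M. Fulger and B. Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. {\bf4} (2017), 1--28.

\bibitem[GHS03]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. {\bf16} (2003), 57--67.

\bibitem[HN12]{HN} A. H\"oring and C. Novelli, \emph{Mori contractions of maximal length}, arXiv:1201.4009.

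\bibitem[IP99]{IP} V. A. Iskovskikh and Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. {\bf47}, Springer, 1999.

\bibitem[KO73]{KO73} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. {\bf13} (1973), 31--47.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Mel99]{Mel99} M. Mella, \emph{Existence of good divisors on Mukai varieties}, J. Algebraic Geom. {\bf8} (1999), 197--206.

\bibitem[Mor82]{Mor82} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. {\bf116} (1982), 133--176.

\bibitem[Muk89]{Muk89} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. {\bf86} (1989), 3000--3002.

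\bibitem[Sch14]{Sch14} F. Schrack, \emph{Extremal contractions of 2-Fano fourfolds}, arXiv:1406.3180.

\bibitem[Tsu06]{Tsu06} T. Tsukioka, \emph{Classification of Fano manifolds containing a negative divisor isomorphic to projective space}, Geom. Dedicata {\bf123} (2006), 179--186.

\bibitem[Wi\'s91a]{Wis91a} J. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. {\bf417} (1991), 141--157.

\bibitem[Wi\'s91b]{Wis91b} J. Wi\'sniewski, \emph{On Fano manifolds of large index}, Manuscripta Math. {\bf70} (1991), 145--152.

\end{thebibliography}
\end{document}
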